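\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\kp}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\Prim}{{\mathrm{Prim}}}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\Her}{{\mathrm{Her}}}
\newcommand{\ov}{\overline}

\title[Permanence for arbitrary actions of finite groups]{Topological
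dimension zero and pure infiniteness for arbitrary actions of
finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\af$ be any action of any finite group $G$ on a C*-algebra~$A$.
We prove that if one of $A$, $C^* (G, A, \af)$, and $A^{\af}$ has
topological dimension zero, then all three do. More generally,
topological dimension zero and the weak ideal property pass in both
directions through every inclusion with a conditional expectation of
finite Pimsner-Popa index.

We also prove that $C^* (G, A, \af)$ and $A^{\af}$ are strongly purely
infinite whenever $A$ is. Combined with the recent theorem that pure
infiniteness implies strong pure infiniteness, this shows that crossed
products by finite groups preserve pure infiniteness. On the other hand,
they preserve neither the ideal property nor the projection property.
These results answer questions of Pasnicu and Phillips. None of them
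requires separability, exactness, or a unit.
\end{abstract}

\maketitle

This paper is about what survives in the crossed product and the fixed
point algebra of a finite group action when nothing is assumed about the
action. Pasnicu and Phillips~\cite{PP1} raised this problem for four
properties of nonsimple C*-algebras:
\begin{itemize}
\item
Topological dimension zero~\cite{BP}: the compact open subsets of
$\Prim (A)$ form a base.
\item
Pure infiniteness~\cite{KR}: every positive element is properly infinite.
\item
The ideal property: each ideal is generated by the projections it contains.
\item
The projection property: each ideal has an increasing approximate
identity of projections.
\end{itemize}

Their one permanence theorem which restricts neither the algebra nor the
action is Theorem~3.17 of~\cite{PP1}: crossed products and fixed point
algebras by finite \emph{abelian} groups preserve topological dimension
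zero. They later obtained the same statement for the weak ideal property
(Corollary~8.10 of~\cite{PP2}). For general finite groups, they showed
that the weak ideal property passes from $A^{\af}$ up to~$A$
(Section~8 of~\cite{PP2}), and that topological dimension zero does so
when $A$ is separable~\cite{PP3}. Their passage from $A$ to the crossed
product uses the dual action, and so needs an abelian group.

Less was known for pure infiniteness. It passes to crossed products by
finite groups when $A$ is simple~\cite{JO}, when $A$ is unital and the
action has the Rokhlin property, and when $A$ has a composition series
whose subquotients have finitely many ideals (Proposition~1.3 and
Theorem~4.11 of~\cite{PP1}). It also does when $A$ has the ideal property
and $G$ is an abelian $2$-group~\cite{PP3}. Kirchberg and
Sierakowski~\cite{KS2} give a criterion for strong pure infiniteness of
crossed products by discrete groups, which requires the action to be
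residually properly outer.

We settle the problem for all four properties.

Section~\ref{S:TDZ} treats topological dimension zero. We show that if
there is a conditional expectation of finite index from $B$ onto~$A$,
then $A$ has topological dimension zero if and only if $B$ does, and
likewise for the weak ideal property (Theorem~\ref{T:Index}). In
particular, Theorem~3.17 of~\cite{PP1} and its converse hold for all
finite groups.

Section~\ref{S:Dich} gives a way to do induction on the order of the
group. Its first application extends, from abelian $2$-groups to all
finite groups, the permanence theorem of~\cite{PP3} for properties of the
form ``residually hereditarily in~${\mathcal{C}}$''
(Theorem~\ref{T:ResHer}).

Section~\ref{S:Dec} contains a criterion for strong pure infiniteness. In
Section~\ref{S:PI} we use it to show that strong pure infiniteness passes
to all crossed products and fixed point algebras by finite groups
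(Theorem~\ref{T:SPI}). A recent preprint~\cite{OA} proves that purely
infinite C*-algebras are strongly purely infinite, so the same is true of
pure infiniteness (Corollary~\ref{C:PI}). That corollary is the only
result here which depends on~\cite{OA}.

In Section~\ref{S:IP} we give an action of $\Z_2$ on a unital AF~algebra
whose crossed product does not have the ideal property.

Ideals are closed and two sided, and subalgebras are C*-subalgebras. A
subquotient is a quotient of an ideal. For a subset $S$ of a
C*-algebra~$B$, we write $\Id (S)$ for the ideal it generates. For
$a \in B_{+}$, we set $\Her (a) = \ov{a B a}$, and $p_a \in B^{**}$ is the
support projection of~$a$. The symbols $\precsim$ and $\sim$ denote Cuntz
subequivalence and equivalence, and $a$ is properly infinite if
$a \oplus a \precsim a$. We allow $a = 0$, and we regard the zero algebra
as strongly purely infinite. The description of pure infiniteness above
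is Theorem~4.16 of~\cite{KR}.

The canonical unitaries of $C^* (G, A, \af)$ are called~$u_g$, and $E$ is
the canonical conditional expectation onto~$A$. Actions induced on
invariant subquotients keep the name~$\af$. If $L$ is an ideal in
$C^* (G, A, \af)$, then $A \cap L$ is invariant and
$C^* (G, A \cap L, \af) \subset L$. By~\cite{Rs}, the algebra $A^{\af}$ is
isomorphic to a corner of $C^* (G, A, \af)$.

The following standard facts are used throughout. In them,
$a, b \in B_{+}$ and $\ep > 0$.
\begin{itemize}
\item[(F1)]
If $\| a - b \| < \ep$, then $(a - \ep)_{+} = r^* b r$ for some $r \in B$
(Lemma~2.2 of~\cite{KR2}). Hence, if $a \precsim b$, then
$(a - \ep)_{+} \precsim (b - \dt)_{+}$ for some $\dt > 0$, and
$(a - \ep)_{+} = v^* v$ for some $v \in \ov{b B}$. Conversely,
$v^* v \precsim b$ for all $v \in \ov{b B}$. Also
$(v^* v - \ep)_{+} \sim (v v^* - \ep)_{+}$ for all $v \in B$.
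\item[(F2)]
If $a$ is in the closure of the union of an increasing net of ideals,
then $(a - \ep)_{+}$ is in one of these ideals.
\item[(F3)]
Let $C$ be a subalgebra and let $L$ be an ideal. Each element of
$L + \Id (C)$ is in $L + \Id (z)$ for some $z \in C_{+}$. If $C$ is
hereditary, then $\Id (C \cap L) = \Id (C) \cap L$.
\item[(F4)]
If $b$ is properly infinite and $a \in \Id (b)$, then $a \precsim b$
(Proposition~3.5(ii) of~\cite{KR}).
\end{itemize}

\section{Topological dimension zero and inclusions of finite
 index}\label{S:TDZ}

Both properties considered in this section say that every nonzero
subquotient contains an object of a certain kind. It is therefore enough
to show that, in an inclusion of finite index, every nonzero subquotient
of one algebra contains a nonzero subquotient of the other, up to Morita
equivalence. The following lemma does this. It is an analytic counterpart
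of the incomparability theorem for prime ideals in~\cite{LP}.

\begin{lem}\label{L:Meet}
Let $C$ be a C*-algebra and let $D \subset M (C)$ be a subalgebra. Suppose
that $F \colon C \to D$ is a bounded linear map with $F (z) \geq z$ for
all $z \in C_{+}$. Let $I \subsetneq J$ be ideals in~$C$, and let
$\pi \colon M (C) \to M (J / I)$ be the canonical homomorphism. Then
$\pi (D) \cap (J / I) \neq \{ 0 \}$.
\end{lem}

\begin{proof}
Set
\[
m = \sup \big\{ \| \pi (F (z)) \| \colon z \in J, \ 0 \leq z \leq 1 \big\}.
\]
Then $1 \leq m < \infty$. Fix $z \in J$ with $0 \leq z \leq 1$ and
$\| \pi (F (z)) \| > m - 1$. Let $(w_{\ld})$ be an approximate identity
for~$J$, and set $y_{\ld} = (1 - z)^{1/2} w_{\ld} (1 - z)^{1/2}$. Since
$z + y_{\ld}$ is a positive contraction in~$J$,
\[
\pi (F (z)) + \pi (y_{\ld}) \leq \pi (F (z + y_{\ld})) \leq m.
\]
The net $\pi (y_{\ld})$ converges strictly to $1 - \pi (z)$. So
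\[
\pi (F (z)) \leq (m - 1) + \pi (z).
\]
Thus the image of $\pi (F (z))$ in $M (J / I) / (J / I)$ has norm at most
$m - 1$. It follows that $\big( \pi (F (z)) - (m - 1) \big)_{+}$ is in
$J / I$. This element is in $\pi (D)$ because $m - 1 \geq 0$, and it is
nonzero by the choice of~$z$.
\end{proof}

An ideal $I$ is \emph{compact} if every increasing net of ideals whose
union is dense in $I$ has $I$ as one of its terms. This is equivalent to
compactness of $\Prim (I)$ (Lemma~3.10 of~\cite{PP1}).

\begin{lem}\label{L:TDZ}
A C*-algebra $C$ has topological dimension zero if and only if every
nonzero subquotient of $C$ has a nonzero compact ideal.
\end{lem}

\begin{proof}
Having a base of compact open sets passes to open subsets and to closed
subsets. This gives the forward implication.

For the converse, let $V \subset \Prim (C)$ be open, and let $U$ be the
union of the compact open subsets of~$V$. Suppose $U \neq V$. Then
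$V \setminus U$ is the primitive ideal space of a nonzero subquotient, so
it has a nonempty compact relatively open subset~$Z$. The set $U \cup Z$
is open in $\Prim (C)$, hence locally compact. Lemmas 3.5 and~3.7
of~\cite{PP1} state that a locally compact space is covered by compact
open sets as soon as this is true of some open subset and of its
complement. So $U \cup Z$ is a union of compact open sets, contrary to the
definition of~$U$.
\end{proof}

\begin{dfn}[Definition~8.1 of~\cite{PP2}]
A C*-algebra has the \emph{weak ideal property} if $K \otimes N$ contains
a nonzero projection for each of its nonzero subquotients~$N$.
\end{dfn}

Both this property and topological dimension zero are Morita invariant.
For the weak ideal property, use the linking algebra, and the fact that a
projection in the stabilization of an algebra is equivalent to one in the
stabilization of any given full corner.

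\begin{prp}\label{P:Transfer}
Let $C$, $D$, and $F$ be as in Lemma~\ref{L:Meet}. If $D$ has topological
dimension zero, or the weak ideal property, then $C$ has the same property.
\end{prp}

\begin{proof}
Let $I$, $J$, and $\pi$ be as in Lemma~\ref{L:Meet}. Then
$N = \pi (D) \cap (J / I)$ is a nonzero ideal in $\pi (D)$, and so is a
nonzero subquotient of~$D$. Since $K \otimes N \subset K \otimes (J / I)$,
the case of the weak ideal property follows.

If $D$ has topological dimension zero, then $N$ has a nonzero compact
ideal~$N_0$. Let $L$ be the ideal of $J / I$ generated by~$N_0$, and let
$(L_{\ld})$ be an increasing net of ideals with dense union in~$L$.
By~(F2), the ideals $N_0 \cap L_{\ld}$ have dense union in~$N_0$. So
$N_0 \subset L_{\ld}$ for some~$\ld$, and then $L_{\ld} = L$. Thus $L$ is
compact, and Lemma~\ref{L:TDZ} applies.
\end{proof}

\begin{dfn}[See~\cite{FK}]
A conditional expectation $P$ from a C*-algebra $B$ onto a subalgebra $A$
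has \emph{finite index} (in the sense of Pimsner and Popa) if there is
$\kp > 0$ such that $\kp P (b) \geq b$ for all $b \in B_{+}$.
\end{dfn}

This is weaker than finiteness of the index of~\cite{Wt}, since no
quasi-basis is required. By Theorem~1 of~\cite{FK} (applied to the second
duals if there is no unit), one can increase $\kp$ so that $\kp P - \id_B$
is completely positive. The map in the next lemma is the unnormalized
dual expectation of~\cite{Wt} and~\cite{KPW}.

\begin{lem}\label{L:Dual}
Let $P \colon B \to A$ be a conditional expectation of finite index. Then
there are a C*-algebra $C$ which is Morita equivalent to~$A$, an embedding
$B \subset M (C)$, and a bounded linear map $F \colon C \to B$ with
$F (z) \geq z$ for all $z \in C_{+}$.
\end{lem}

\begin{proof}
Choose $\kp$ so that $\kp P - \id_B$ is completely positive. Let $X$ be
$B$ with the inner product $\langle x, y \rangle = P (x^* y)$. This is a
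full Hilbert $A$-module. Take $C = K (X)$, which is the closed span of the
operators $\theta_{x, y} = x \langle y, \cdot \rangle$. Left multiplication
embeds $B$ in $L (X) = M (C)$.

Let $x_1, \ldots, x_n, y_1, \ldots, y_n \in B$. The identity
$\| S T^* \| = \| (S^* S)^{1/2} (T^* T)^{1/2} \|$, applied to rows, gives
\begin{align*}
\Big\| \sum_{j} x_j y_j^* \Big\|
 & = \big\| [x_j^* x_k]^{1/2} [y_j^* y_k]^{1/2} \big\|
 \\
 & \leq \kp \big\| [P (x_j^* x_k)]^{1/2} [P (y_j^* y_k)]^{1/2} \big\|
   = \kp \Big\| \sum_{j} \theta_{x_j, y_j} \Big\|.
\end{align*}
The inequality holds because $\| a^{1/2} b^{1/2} \|$ is nondecreasing in
each of the positive elements $a$ and~$b$. So there is a bounded linear
map $F \colon C \to B$ with $F (\theta_{x, y}) = x y^*$. For $x, y \in X$,
the Schwarz inequality gives
\[
\langle y, \theta_{x, x} y \rangle
 = P (y^* x) P (x^* y)
 \leq P (y^* x x^* y)
 = \langle y, x x^* y \rangle.
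\]
Thus $F (\theta_{x, x}) \geq \theta_{x, x}$. Finite sums of operators
$\theta_{x, x}$ are dense in~$C_{+}$, so we are done.
\end{proof}

\begin{thm}\label{T:Index}
Let $A$ be a subalgebra of a C*-algebra~$B$, and suppose there is a
conditional expectation $P \colon B \to A$ of finite index. Then $A$ has
topological dimension zero if and only if $B$ does, and $A$ has the weak
ideal property if and only if $B$ does.
\end{thm}

\begin{proof}
To go from $A$ to~$B$, use Proposition~\ref{P:Transfer} with $C = B$,
$D = A$, and $F = \kp P$. To go from $B$ to~$A$, use it with $D = B$ and
with $C$ and $F$ from Lemma~\ref{L:Dual}, and then use Morita invariance.
\end{proof}

\begin{cor}\label{C:TDZ}
Let a finite group $G$ act on a C*-algebra $A$ by~$\af$. If one of $A$,
$C^* (G, A, \af)$, and $A^{\af}$ has topological dimension zero, then all
three do. The same holds for the weak ideal property.
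\end{cor}

\begin{proof}
Set $n = \card (G)$. The expectation $\frac{1}{n} \sum_{g} \af_g$ onto
$A^{\af}$ has finite index, with $\kp = n$. So does~$E$: if
$x = \sum_{g} u_g a_g$, then
$x^* x \leq n \sum_{g} a_g^* a_g = n E (x^* x)$.
\end{proof}

\begin{rmk}
The argument of~\cite{PP1} led to Question~3.15 there: if
$I \subset A^{\af}$ is a compact ideal, is $\ov{A I A} \cap A^{\af}$
compact? The answer is no. Let $A$ be the algebra of convergent sequences
in $M_2$ with diagonal limit, and let $\Z_2$ act by conjugation by
${\mathrm{diag}} (1, -1)$. Then $A^{\af} = c \oplus c$, where $c$ is the
algebra of convergent scalar sequences. The ideal $I = c \oplus 0$ is
compact, but $\ov{A I A} \cap A^{\af} = c \oplus c_0$ is not.
\end{rmk}

\section{Partly inner automorphisms and reduction to smaller
 groups}\label{S:Dich}

We show here that, for any action of a finite group, one of two things
happens. Either every nonzero positive element of the crossed product
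dominates a nonzero element of~$A$, or some nonzero ideal of the crossed
product comes from an action of a smaller group. The ingredients are
Rieffel's analysis of finite group actions~\cite{Rf} and Kishimoto's
condition~\cite{Ks1}.

\begin{dfn}[\cite{Rf}]
An automorphism is \emph{partly inner} if its restriction to some nonzero
invariant ideal $I$ is implemented by a unitary in $M (I)$. An action $\af$
of $G$ is \emph{purely outer} if no $\af_g$ with $g \neq 1$ is partly inner.
\end{dfn}

\begin{thm}[Theorem~1.1 of~\cite{Rf}]\label{T:Rieffel}
If $\af$ is a purely outer action of a finite group $G$ on~$A$, then every
nonzero ideal of $C^* (G, A, \af)$ has nonzero intersection with~$A$.
\end{thm}

The next lemma is a form of the results of~\cite{Ks1} and~\cite{Ks2}, and
the use of the numerical range comes from there. We give a proof because
we need it with this hypothesis and without separability.

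\begin{lem}\label{L:Kish}
Let $\af$ be a purely outer action of a finite group $G$ on~$A$. Let
$g \in G \setminus \{ 1 \}$, let $c \in A$, let $H \subset A$ be a nonzero
hereditary subalgebra, and let $\ep > 0$. Then there is $x \in H_{+}$ with
$\| x \| = 1$ and $\| x c \af_g (x) \| < \ep$.
\end{lem}

\begin{proof}
We may assume that $g$ generates $G$ and that $\| c \| \leq 1$. Suppose
there is no such~$x$. Set $B = C^* (G, A, \af)$. Fix a nonzero
$h \in H_{+}$ and a finite $\frac{\ep}{2}$-dense subset $T$ of the unit
circle. For $\ld \in T$, set
\[
k_{\ld} = h \big( {\mathrm{Re}} (\ld c u_g) - \tfrac{\ep}{2} \big) h \in B,
\]
and let $L_{\ld} \subset \Id (h)$ be the ideal of $B$ generated by the
negative part of~$k_{\ld}$.

If $L \subset \Id (h)$ is a nonzero ideal of~$B$, then
$h (A \cap L) \neq \{ 0 \}$. Otherwise $\Id (h)$ would annihilate its own
ideal $C^* (G, A \cap L, \af)$, which is nonzero by Theorem~\ref{T:Rieffel}.

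We claim that $L_{\ld}$ is essential in $\Id (h)$. Let $L \subset \Id (h)$
be an ideal orthogonal to~$L_{\ld}$. For $z \in A \cap L$ we have
$z^* k_{\ld} z \geq 0$, while
$E (z^* k_{\ld} z) = - \frac{\ep}{2} z^* h^2 z$. So
$h (A \cap L) = \{ 0 \}$, whence $L = \{ 0 \}$, as claimed.

It follows that $\bigcap_{\ld \in T} L_{\ld} \neq \{ 0 \}$. Let $I$ be the
intersection of this ideal with~$A$. Then $h I \neq \{ 0 \}$. Choose an
irreducible representation $\pi$ of $A$ with $\pi (h I) \neq \{ 0 \}$, and
let $V$ be the closure of the range of $\pi (h)$.

Let $\xi \in V$ be a unit vector. It defines a pure state $\ph$ of~$H$. By
Proposition~2.2 of~\cite{AAP}, there is a decreasing net $(x_i)$ of
positive contractions in $H$ such that $\ph (x_i) = 1$ and
$\| x_i a x_i - \ph (a) x_i^2 \| \to 0$ for all $a \in H$. Its strong limit
in $H^{**} \subset A^{**}$ is then the minimal projection $q$ which
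supports~$\ph$. Since $\pi (x_i) \xi = \xi$, each $x_j x_i^2 x_j$ is a
positive element of $H$ of norm one. Our assumption therefore implies
$\| x_i x_j c \af_g (x_j) \| \geq \ep$. Taking the limit over~$i$, we get
\[
\ep^2 \leq \ph \big( x_j c \af_g (x_j)^2 c^* x_j \big)
 = \| \pi (\af_g (x_j)) \pi (c^*) \xi \|^2.
\]
Now the limit over $j$ gives
\begin{equation}\label{Eq:q}
\| (\pi \circ \af_g)^{**} (q) \, \pi (c^*) \xi \| \geq \ep.
\end{equation}

In particular $(\pi \circ \af_g)^{**} (q) \neq 0$, so $\pi \circ \af_g$ is
equivalent to~$\pi$. Fix a unitary $U$ with
$\pi \circ \af_g = \Ad (U) \circ \pi$. After multiplying $U$ by a scalar,
we can extend $\pi$ to a representation of $B$ which sends $a u_g$ to
$\pi (a) U$. Since $(\pi \circ \af_g)^{**} (q)$ is the projection onto
$\C U \xi$, the inequality~(\ref{Eq:q}) says that
$| \langle \pi (c) U \xi, \xi \rangle | \geq \ep$.

This holds for all unit vectors $\xi \in V$. By the Toeplitz-Hausdorff
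Theorem, the numbers $\langle \pi (c) U \xi, \xi \rangle$ form a convex set.
So there is $\mu$ of absolute value one such that
${\mathrm{Re}} \big( \mu \langle \pi (c) U \xi, \xi \rangle \big) \geq \ep$
for all these~$\xi$. Choose $\ld \in T$ with
$| \ld - \mu | \leq \frac{\ep}{2}$. Then $\pi (k_{\ld}) \geq 0$, so $\pi$
vanishes on $L_{\ld}$, and hence on~$I$. This is a contradiction.
\end{proof}

\begin{cor}\label{C:Dom}
Let $\af$ be a purely outer action of a finite group $G$ on~$A$, and let
$d \in C^* (G, A, \af)$ be positive and nonzero. Then
$r^* d r \in A \setminus \{ 0 \}$ for some $r \in C^* (G, A, \af)$.
\end{cor}

\begin{proof}
Write $d = \sum_{g} d_g u_g$. We may assume $\| d_1 \| = 1$. Set
$\ep = 1 / (16 \, \card (G))$. If $x \in A_{+}$ has norm one and
$\| x d_g \af_g (x) \| < \ep$, then $\| y d_g \af_g (y) \| < 4 \ep$ for every
positive contraction $y$ in the nonzero hereditary subalgebra of $A$
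generated by $(x - \frac{1}{2})_{+}$. Start with the hereditary subalgebra
generated by $(d_1 - \frac{1}{2})_{+}$, and use Lemma~\ref{L:Kish} to shrink
it in this way once for each $g \neq 1$. We obtain $y \in A_{+}$ with
$\| y d_1 y \| \geq \frac{1}{2}$ and $\| y d y - y d_1 y \| < \frac{1}{4}$.
By~(F1), the nonzero element $(y d_1 y - \frac{1}{4})_{+}$ of $A$ has the
form $r^* d r$.
\end{proof}

We will use the following case of the imprimitivity theorem (Lemma~4.5
of~\cite{PP1}). If $I$ is the direct sum of $m$ ideals which $G$ permutes
transitively, and one of them, $T$, has stabilizer~$G_0$, then
\begin{equation}\label{Eq:Impr}
C^* (G, I, \af) \cong M_m \big( C^* (G_0, T, \af) \big).
\end{equation}

\begin{prp}\label{P:Reduce}
Let $\af$ be an action of a finite group $G$ on $A$ which is not purely
outer. Then there are a nonzero invariant ideal $I \subset A$, an ideal
$T \subset A$, a finite dimensional C*-algebra~$R$, a group $G_0$ with
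$\card (G_0) < \card (G)$, an action $\bt$ of $G_0$ on $R \otimes T$, and
$k \geq 1$, such that
\[
M_k \big( C^* (G, I, \af) \big) \cong C^* (G_0, \, R \otimes T, \, \bt).
\]
\end{prp}

\begin{proof}
First suppose that $\bigcap_{g \in G} \af_g (T_0) = \{ 0 \}$ for some
nonzero ideal~$T_0$. Choose a nonempty set $S \subset G$, of the largest
possible size, such that $T = \bigcap_{g \in S} \af_g (T_0)$ is nonzero.
Since $S \neq G$, the subgroup $G_0 = \{ g \in G \colon g S = S \}$ is
proper. We have $\af_g (T) = T$ for $g \in G_0$, and maximality gives
$\af_g (T) \cap T = \{ 0 \}$ for all other~$g$. Take
$I = \sum_{g} \af_g (T)$. Then (\ref{Eq:Impr}) is the conclusion, with
$R = M_m$ and $k = 1$.

We may therefore assume that every nonzero ideal of $A$ contains a nonzero
invariant ideal. Then there is a nonzero invariant ideal $I_0$ for which the
normal subgroup
\[
N = \{ g \in G \colon \af_g |_{I_0} {\mbox{ is inner}} \}
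\]
is nontrivial. For $g \in N$, choose a unitary $v_g \in M (I_0)$ which
implements $\af_g |_{I_0}$. Then $v_g v_h = \om (g, h) v_{g h}$ for central
unitaries $\om (g, h)$, which we regard as continuous functions on
$\Prim (I_0)$. Set $m = \card (N)$ and $f_g = \prod_{l \in N} \om (g, l)$.
Multiplying the cocycle identities
$\om (g, h) \om (g h, l) = \om (h, l) \om (g, h l)$ over $l \in N$, we get
\[
\om (g, h)^m f_{g h} = f_g f_h.
\]
On some nonempty open set, each $f_g$ has a continuous $m$-th root. Pass to
the corresponding ideal and divide $v_g$ by this root. The new cocycle
satisfies $\om^m = 1$, so it is constant on a smaller nonempty open set.
The ideal corresponding to that set contains a nonzero invariant ideal~$I$.

We now have unitaries $v_g \in M (I)$ which implement the action of $N$ on
$I$ and have a scalar cocycle~$\om$. The unitaries $w_g = v_g^* u_g$ in
$M (C^* (N, I, \af))$ commute with $M (I)$ and satisfy
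$w_g w_h = \ov{\om (g, h)} w_{g h}$. So they span a finite dimensional
C*-algebra~$R_0$. Each element of $C^* (N, I, \af)$ is uniquely of the form
$\sum_{g \in N} a_g w_g$ with $a_g \in I$. Hence
$C^* (N, I, \af) \cong R_0 \otimes I$.

Set $G_0 = G / N$ and $k = \card (G_0)$. Let $G$ act on $C (G_0) \otimes I$
by the tensor product of left translation and~$\af$, and let $G_0$ act by
right translation on the first factor. These actions commute, so we can
compute the crossed product by $G \times G_0$ in two ways. The crossed
product by $G$ is $M_k \otimes R_0 \otimes I$, by~(\ref{Eq:Impr}). So one
answer has the form $C^* (G_0, \, M_k \otimes R_0 \otimes I, \, \bt)$. The
crossed product by $G_0$ is $L (l^2 (G_0)) \otimes I$, on which $G$ acts by
the tensor product of conjugation by left translation and~$\af$. This action
is exterior equivalent to $\id \otimes \af$, so the other answer is
$M_k (C^* (G, I, \af))$. Take $T = I$ and $R = M_k \otimes R_0$.
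\end{proof}

The following lemma is the induction step in both applications.

\begin{lem}\label{L:Step}
Let (P) be an isomorphism invariant property of C*-algebras which passes to
quotients, to hereditary subalgebras, and to tensor products with finite
dimensional C*-algebras. Let $G$ be a finite group, and assume that (P) is
preserved by all crossed products by groups of smaller order. Let $\af$ be
an action of $G$ on a C*-algebra $A$ with~(P), and set
$B = C^* (G, A, \af)$. Let $d \in B_{+}$, and let $J \subsetneq \Id (d)$ be
an ideal. Then at least one of the following holds:
\begin{enumerate}
\item\label{L:Step:1}
$\Id (d) / J$ has a nonzero ideal with~(P).
\item\label{L:Step:2}
There is $s \in B$ such that $s^* d s \in A \setminus J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi \colon B \to M (\Id (d) / J)$ be the canonical map, and set
$I_0 = A \cap \ker (\pi)$. Then $A \cap J \subset I_0$, and $\pi$ induces a
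homomorphism on $C^* (G, A / I_0, \af)$ which is injective on $A / I_0$.

Suppose the action on $A / I_0$ is not purely outer. By
Proposition~\ref{P:Reduce} and the hypotheses on~(P), there is a nonzero
invariant ideal $I \subset A / I_0$ such that $C^* (G, I, \af)$ has~(P). Its
image in $\pi (B)$ is a nonzero ideal with~(P). Intersecting with the
essential ideal $\Id (d) / J$ of $\pi (B)$, we get~(\ref{L:Step:1}).

Suppose the action on $A / I_0$ is purely outer. Since $\pi (d) \neq 0$,
Corollary~\ref{C:Dom} applies to the image of $d$ in $C^* (G, A / I_0, \af)$.
So there are $r \in B$ and $a \in A_{+}$ such that $\| a + I_0 \| = 1$ and
$r^* d r - a \in C^* (G, I_0, \af)$. An approximate identity for $I_0$ is
also one for $C^* (G, I_0, \af)$. Hence there is a positive contraction
$e \in I_0$ with
\[
\| (1 - e) (r^* d r - a) (1 - e) \| < \tfrac{1}{2}.
\]
The element $\big( (1 - e) a (1 - e) - \frac{1}{2} \big)_{+}$ is in
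$A \setminus I_0$, and by~(F1) it has the form $s^* d s$. This
gives~(\ref{L:Step:2}).
\end{proof}

\begin{dfn}[Definitions 5.1 and~5.2 of~\cite{PP2}]
A class ${\mathcal{C}}$ of C*-algebras is \emph{upwards directed} if it
contains every C*-algebra into which one of its members embeds. A C*-algebra
is \emph{residually hereditarily in~${\mathcal{C}}$} if all nonzero
hereditary subalgebras of its quotients are in~${\mathcal{C}}$.
\end{dfn}

Examples of such properties are residual~(SP), residual hereditary (proper)
infiniteness, and the combination of pure infiniteness with the ideal
property. See~\cite{PP2}.

\begin{thm}\label{T:ResHer}
Let ${\mathcal{C}}$ be an upwards directed class, and let $A$ be residually
hereditarily in~${\mathcal{C}}$. Then so are $C^* (G, A, \af)$ and $A^{\af}$,
for every action $\af$ of a finite group $G$ on~$A$.
\end{thm}

\begin{proof}
Let (P) be the property of being residually hereditarily in~${\mathcal{C}}$.
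It clearly passes to quotients and hereditary subalgebras. It passes to
finite direct sums and matrix algebras by Propositions 5.8 and~5.12
of~\cite{PP2}. In particular, it suffices to consider
$B = C^* (G, A, \af)$. We use induction on $\card (G)$.

Let $\rho \colon B \to B / L$ be a quotient map, and let $H \subset B / L$
be a nonzero hereditary subalgebra. Choose $d \in B_{+}$ with
$0 \neq \rho (d) \in H$, and apply Lemma~\ref{L:Step} with
$J = L \cap \Id (d)$. In case~(\ref{L:Step:1}), the ideal $\Id (\rho (d))$
contains a nonzero ideal with~(P). Its intersection with $H$ is nonzero
by~(F3), and so is in~${\mathcal{C}}$. In case~(\ref{L:Step:2}), set
$v = \rho (d^{1/2} s)$. Then $\Her (v^* v)$ contains a nonzero hereditary
subalgebra of $\rho (A)$, and it is isomorphic to $\Her (v v^*) \subset H$.
In both cases $H \in {\mathcal{C}}$.
\end{proof}

\section{A criterion for strong pure infiniteness}\label{S:Dec}

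The criterion of~\cite{KS1} deduces strong pure infiniteness of $B$ from a
subalgebra $A$ whose positive cone is a filling family. This forces $A$ to
separate the ideals of~$B$, which fails for general actions.
Proposition~\ref{P:Crit} below allows ideals which do not come from~$A$,
provided the subquotients which $A$ misses are already known to be strongly
purely infinite.

\begin{dfn}[Definition~5.1 of~\cite{KR2}]\label{D:SPI}
A C*-algebra $B$ is \emph{strongly purely infinite} if for every positive
matrix
$\left( \begin{smallmatrix} a & z \\ z^* & b \end{smallmatrix} \right)
 \in M_2 (B)$
and every $\ep > 0$ there are $r_1, r_2 \in B$ such that
\[
\| r_1^* a r_1 - a \| < \ep, \qquad
\| r_2^* b r_2 - b \| < \ep, \qquad
\| r_1^* z r_2 \| < \ep.
\]
\end{dfn}

This property implies pure infiniteness, and it passes to quotients,
hereditary subalgebras, stably isomorphic algebras, and direct limits
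(Propositions 5.4 and~5.11 of~\cite{KR2}). It obviously passes to finite
direct sums.

We use a variant of the matrix diagonalization property of~\cite{KR2} in
which the off diagonal term is measured with support projections, as it is
in~\cite{OA}. The advantage is that the estimate persists in smaller
hereditary subalgebras.

\begin{dfn}\label{D:Dec}
Let $x, y \in B_{+}$. The pair $(x, y)$ \emph{can be decoupled in~$B$} if
whenever $a, b \in B_{+}$ satisfy $x \precsim a$ and $y \precsim b$, and
whenever $c \in M (B)$ and $\ep > 0$, there are $a' \in \Her (a)_{+}$ and
$b' \in \Her (b)_{+}$ such that
\[
(x - \ep)_{+} \precsim a', \qquad
(y - \ep)_{+} \precsim b', \qquad
\| p_{a'} c p_{b'} \| < \ep.
\]
\end{dfn}

This condition is symmetric in $x$ and~$y$.

\begin{lem}\label{L:DecSPI}
If every pair in $B_{+}$ can be decoupled in~$B$, then $B$ is strongly
purely infinite.
\end{lem}

\begin{proof}
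Let $a$, $b$, and $z$ be as in Definition~\ref{D:SPI}, and let $\ep > 0$.
Choose a continuous function $f \geq 0$ with $f (0) = 0$ and
$f (\ld) = \ld^{-1/2}$ for $\ld \geq \ep$. Apply Definition~\ref{D:Dec} with
$(a - \ep)_{+}$ in place of both $x$ and~$a$, with $(b - \ep)_{+}$ in place
of both $y$ and~$b$, and with $c = f (a) z f (b)$. By~(F1), there are
$s \in \ov{a' B}$ and $t \in \ov{b' B}$ with $s^* s = (a - 3 \ep)_{+}$ and
$t^* t = (b - 3 \ep)_{+}$. Set $r_1 = f (a) s$ and $r_2 = f (b) t$. Then
$r_1^* a r_1 = s^* s$, $r_2^* b r_2 = t^* t$, and
\[
\| r_1^* z r_2 \| = \| s^* c t \| \leq \ep \| a \|^{1/2} \| b \|^{1/2}.
\]
Since $\ep$ is arbitrary, the result follows.
\end{proof}

The method of treating one group element at a time in the next proof comes
from~\cite{KS1} and~\cite{KS2}.

\begin{lem}\label{L:DecSub}
Let $A$ be strongly purely infinite. Suppose that $A$ is an ideal in~$B$,
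or that $B = C^* (G, A, \af)$ for an action of a finite group. Then every
pair in $A_{+}$ can be decoupled in~$B$.
\end{lem}

\begin{proof}
We claim that every $c \in B$ has the following property. For all
$x, y \in A_{+}$ and $\ep > 0$, there are positive elements
$x' \in \ov{x A x}$ and $y' \in \ov{y A y}$ such that
\begin{equation}\label{Eq:Claim}
(x - \ep)_{+} \precsim x', \qquad
(y - \ep)_{+} \precsim y', \qquad
\| p_{x'} c p_{y'} \| < \ep.
\end{equation}

If $c_1$ and $c_2$ have this property, then so does $c_1 + c_2$. Indeed, use
it for $c_1$ with $\frac{\ep}{2}$, getting $x_1$ and~$y_1$. Choose
$\dt \in (0, \frac{\ep}{2})$ with $(x - \ep)_{+} \precsim (x_1 - \dt)_{+}$
and $(y - \ep)_{+} \precsim (y_1 - \dt)_{+}$. Then use it for $c_2$, with
$x_1$, $y_1$, and~$\dt$.

So, in either case, we may assume that $c = c_0 u$, where $c_0 \in B$ is a
contraction with $A c_0 A \subset A$, and $u \in M (B)$ is a unitary with
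$u A u^* = A$. Set $\eta = \frac{\ep}{2}$ and $z = u y u^*$. Apply
Definition~\ref{D:SPI} to
\[
\begin{pmatrix}
x & x^{1/2} c_0 z^{1/2} \\ z^{1/2} c_0^* x^{1/2} & z
\end{pmatrix}
\in M_2 (A)_{+}.
\]
We get $s = x^{1/2} r_1$ and $t = z^{1/2} r_2$ in $A$ such that
\[
\| s^* s - x \| < \eta, \qquad
\| t^* t - z \| < \eta, \qquad
\| s^* c_0 t \| < \eta^2.
\]
Set $x' = (s s^* - \eta)_{+}$ and $y' = u^* (t t^* - \eta)_{+} u$. The first
two parts of~(\ref{Eq:Claim}) follow from~(F1). Since
$p_{x'} \leq \eta^{-1} s s^*$ and $u p_{y'} u^* \leq \eta^{-1} t t^*$, we also
have $\| p_{x'} c p_{y'} \| \leq \eta^{-1} \| s^* c_0 t \| < \ep$. The claim
follows.

Now let $x, y \in A_{+}$, and let $a$, $b$, $c$, and $\ep$ be as in
Definition~\ref{D:Dec}. Set $\eta = \frac{\ep}{3}$, $x_0 = (x - 2 \eta)_{+}$,
and $y_0 = (y - 2 \eta)_{+}$. Choose $v_0 \in \ov{a B}$ with
$v_0^* v_0 = (x - \eta)_{+}$. Multiplying on the right by a suitable function
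of~$x$, we get $v \in \ov{a B}$ with $v^* v p_{x_0} = p_{x_0}$. Similarly,
there is $w \in \ov{b B}$ with $w^* w p_{y_0} = p_{y_0}$. Apply the claim to
$v^* c w$, with $x_0$, $y_0$, and~$\eta$, and set $a' = v x' v^*$ and
$b' = w y' w^*$. The elements $v p_{x'}$ and $w p_{y'}$ are partial isometries
with range projections $p_{a'}$ and~$p_{b'}$. So $a' \sim x'$, $b' \sim y'$,
and $\| p_{a'} c p_{b'} \| = \| p_{x'} v^* c w p_{y'} \| < \ep$.
\end{proof}

The point of the next lemma is that the remainder $d_0$ generates exactly
the same ideal as~$d$.

\begin{lem}\label{L:Split}
Let $\pi \colon B \to B / L$ be a quotient map, let $d \in B_{+}$, and let
$\ep > 0$. If $\pi (d)$ is properly infinite, then there are mutually
orthogonal $d_0, d_1, d_2 \in \Her (d)_{+}$ such that $\Id (d_0) = \Id (d)$
and $\pi ((d - \ep)_{+}) \precsim \pi (d_j)$ for $j = 1, 2$.
\end{lem}

\begin{proof}
We may assume $\| d \| \leq 1$. Set $\eta = \frac{\ep}{2}$. Applying~(F1) in
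$M_3 (B / L)$, we find $v_1, v_2, v_3 \in \ov{\pi (d) (B / L)}$ with
$v_j^* v_k = \dt_{j, k} (\pi (d) - \eta)_{+}$. Let $\iota \in C_0 ((0, 1])$ be
the identity function. There is a homomorphism
$C_0 ((0, 1]) \otimes M_3 \to \Her (\pi (d))$ with
$\iota \otimes e_{j, k} \mapsto v_j v_k^*$. Its domain is projective
(Theorem~10.2.1 of~\cite{Lr}), so it lifts to a homomorphism to $\Her (d)$.
Let $b_j$ be the image of $\iota \otimes e_{j, j}$ under the lift. Then $b_1$,
$b_2$, and $b_3$ are orthogonal and generate the same ideal. Set
\[
d_1 = (b_1 - \eta)_{+}, \quad
d_2 = (b_2 - \eta)_{+}, \quad
e = \big( 1 - \eta^{-1} (b_1 + b_2) \big)_{+}, \quad
d_0 = e d e.
\]
The elements $d_0$, $d_1$, and $d_2$ are orthogonal and lie in $\Her (d)$.
By~(F1), $\pi (d_j) \sim (\pi (d) - \ep)_{+}$ for $j = 1, 2$.

Now work modulo $\Id (d_0)$. We have $d^{1/2} b_3 = d^{1/2} e b_3 = 0$. Since
$b_3 \in \Her (d)$, this gives $b_3 = 0$. So $b_1 = b_2 = 0$, whence $e = 1$
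and $d = 0$. Thus $\Id (d_0) = \Id (d)$.
\end{proof}

\begin{lem}\label{L:Glue}
Let $B$ be purely infinite, let $x, y \in B_{+}$, and let $C \subset \Id (x)$
be a subalgebra. Set $L = \Id (C)$, and let $\pi \colon B \to B / L$ be the
quotient map. Suppose that for every $\eta > 0$:
\begin{enumerate}
\item\label{L:Glue:1}
The pair $\big( \pi ((x - \eta)_{+}), \, \pi (y) \big)$ can be decoupled in
$B / L$.
\item\label{L:Glue:2}
For all $z \in C_{+}$, the pair $(z, \, (y - \eta)_{+})$ can be decoupled
in~$B$.
\end{enumerate}
Then $(x, y)$ can be decoupled in~$B$.
\end{lem}

\begin{proof}
By~(F4), Cuntz subequivalence in $B$ is the same as inclusion of the
generated ideals. Let $a$, $b$, $c$, and $\ep$ be as in
Definition~\ref{D:Dec}, and set $\eta = \frac{\ep}{4}$. By~(F1) and
Lemma~\ref{L:Split} (for the zero ideal), there are orthogonal
$a_0, a_1 \in \Her (a)_{+}$ with $x \precsim a_0$ and
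$(x - \eta)_{+} \precsim a_1$. We will use $a_1$ to solve the problem
modulo~$L$, and $a_0$ to supply what is missing in~$L$.

Extend $\pi$ to the multiplier algebras. By~(\ref{L:Glue:1}), there are
positive elements $\ov{a} \in \Her (\pi (a_1))$ and
$\ov{b} \in \Her (\pi (b))$ such that
\[
\pi ((x - 2 \eta)_{+}) \precsim \ov{a}, \qquad
\pi ((y - \eta)_{+}) \precsim \ov{b}, \qquad
\| p_{\ov{a}} \pi (c) p_{\ov{b}} \| < \eta.
\]
Lift $\ov{b}$ to $b_0 \in \Her (b)_{+}$. By~(F3),
\[
(y - \eta)_{+} \in \Id (b) \cap (\Id (b_0) + L)
 = \Id (b_0) + \Id (\Her (b) \cap L).
\]
So, after adding to $b_0$ a positive element of $\Her (b) \cap L$, we may
assume that $(y - \eta)_{+} \precsim b_0$. Choose $\dt > 0$ such that, with
$b_1 = (b_0 - \dt)_{+}$,
\[
(y - 2 \eta)_{+} \precsim b_1
\qquad {\mbox{and}} \qquad
\pi ((x - 3 \eta)_{+}) \precsim (\ov{a} - \dt)_{+}.
\]

Set $f (\ld) = \min (1, \ld / \dt)$, and lift $f (\ov{a})$ to
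$e \in \Her (a_1)_{+}$. The element $k = e c f (b_0)^2 c^* e$ is in
$\Her (a_1)$, and $\| \pi (k) \| < \eta^2$. Hence there is a positive
contraction $r \in \Her (a_1) \cap L$ with
$\| (1 - r) k (1 - r) \| < \eta^2$. Set $s = e (1 - r)$ and
$a_2 = (s s^* - \frac{1}{4})_{+} \in \Her (a_1)$. Since
$p_{a_2} \leq 4 s s^*$ and $f (b_0) p_{b_1} = p_{b_1}$,
\begin{equation}\label{Eq:a2}
\| p_{a_2} c p_{b_1} \| \leq 2 \| s^* c f (b_0) \| < 2 \eta.
\end{equation}
Also,
$(\ov{a} - \dt)_{+} \precsim (f (\ov{a})^2 - \frac{1}{4})_{+} = \pi (a_2)$,
so $(x - 3 \eta)_{+} \in \Id (a_2) + L$. By (F3) and~(F2), there are
$z \in C_{+}$ and $\gm \in (0, \eta)$ such that
\begin{equation}\label{Eq:z}
(x - 4 \eta)_{+} \in \Id (a_2) + \Id ((z - \gm)_{+}).
\end{equation}

We have $z \precsim x \precsim a_0$ and $(y - 2 \eta)_{+} \precsim b_1$. So
(\ref{L:Glue:2}) provides $a_3 \in \Her (a_0)_{+}$ and
$b' \in \Her (b_1)_{+}$ with
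\[
(z - \gm)_{+} \precsim a_3, \qquad
(y - 3 \eta)_{+} \precsim b', \qquad
\| p_{a_3} c p_{b'} \| < \eta.
\]
Set $a' = a_2 + a_3$. Then $(x - \ep)_{+} \precsim a'$ by~(\ref{Eq:z}). Since
$a_2$ and $a_3$ are orthogonal, $p_{a'} = p_{a_2} + p_{a_3}$. Using
$p_{b'} \leq p_{b_1}$ and~(\ref{Eq:a2}), we get
$\| p_{a'} c p_{b'} \| < 3 \eta < \ep$.
\end{proof}

\begin{cor}\label{C:OneSide}
Let $B$ be purely infinite and let $x, y \in B_{+}$. If one of $\Id (x)$ and
$\Id (y)$ is strongly purely infinite, then $(x, y)$ can be decoupled in~$B$.
\end{cor}

\begin{proof}
Say $\Id (y)$ is strongly purely infinite. We use Lemma~\ref{L:Glue} with
$C = \Id (x) \cap \Id (y)$. Condition~(\ref{L:Glue:2}) follows from
Lemma~\ref{L:DecSub} for the ideal $\Id (y)$. The two elements in
condition~(\ref{L:Glue:1}) generate orthogonal ideals. Such a pair can always
be decoupled: by~(F1) we can choose $a'$ and $b'$ in these two ideals, and
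then $p_{a'} c p_{b'} = 0$.
\end{proof}

\begin{prp}\label{P:Crit}
Let $B$ be purely infinite, and let $A \subset B$ be a subalgebra. Suppose
that every pair in $A_{+}$ can be decoupled in~$B$, and that
$\Id (d) / \Id (A \cap \Id (d))$ is strongly purely infinite for every
$d \in B_{+}$. Then $B$ is strongly purely infinite.
\end{prp}

\begin{proof}
For $x, y \in B_{+}$, consider Lemma~\ref{L:Glue} with $C = A \cap \Id (x)$.
Condition~(\ref{L:Glue:1}) always holds, by Corollary~\ref{C:OneSide} applied
in $B / L$. If $y \in A_{+}$, then condition~(\ref{L:Glue:2}) holds by
hypothesis. By symmetry, every pair with at least one entry in $A_{+}$ can
therefore be decoupled. But this gives condition~(\ref{L:Glue:2}) for
arbitrary $y \in B_{+}$. So every pair can be decoupled, and
Lemma~\ref{L:DecSPI} applies.
\end{proof}

As a special case we recover a theorem of Kirchberg, which is needed below.

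\begin{cor}[\cite{Kr}]\label{C:Ext}
Let $A$ be an ideal in~$B$. If $A$ and $B / A$ are strongly purely infinite,
then so is~$B$.
\end{cor}

\begin{proof}
Pure infiniteness passes to extensions (Theorem~4.19 of~\cite{KR}), and
$\Id (d) / (A \cap \Id (d))$ is isomorphic to an ideal in $B / A$. Apply
Lemma~\ref{L:DecSub} and Proposition~\ref{P:Crit}.
\end{proof}

\section{Purely infinite C*-algebras}\label{S:PI}

We now combine the previous two sections. Given a positive element $d$ of the
crossed product, we split $\Id (d)$ into the ideal generated by the elements
of $A$ which $d$ dominates, and the quotient by this ideal. Decoupling takes
care of the ideal, and induction on the group takes care of the quotient.

\begin{thm}\label{T:SPI}
Let $A$ be a strongly purely infinite C*-algebra. Then $C^* (G, A, \af)$ and
$A^{\af}$ are strongly purely infinite for every action $\af$ of a finite
group $G$ on~$A$.
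\end{thm}

\begin{proof}
Since $A^{\af}$ is a corner of $B = C^* (G, A, \af)$, it is enough to
consider~$B$. By induction, we may assume that the theorem holds for all
groups of smaller order. For $d \in B_{+}$, define
\[
S (d) = \{ x \in A_{+} \colon x \precsim d {\mbox{ in }} B \}
\qquad {\mbox{and}} \qquad
L (d) = \Id (S (d)) \subset \Id (d).
\]

\emph{Step 1: if $c \in L (d)_{+}$, then $c \oplus c \precsim d$.}
The set $S (d)$ is closed, and is invariant under multiplication by positive
scalars. We show that it is closed under addition. Let $x, y \in S (d)$ and
let $\ep > 0$. By Lemma~\ref{L:DecSub}, there are $a', b' \in \Her (d)_{+}$
with $(x - \ep)_{+} \precsim a'$, $(y - \ep)_{+} \precsim b'$, and
$\| p_{a'} p_{b'} \| < \ep$. Choose $s \in \ov{a' B}$ and $t \in \ov{b' B}$
with $s^* s = (x - 2 \ep)_{+}$ and $t^* t = (y - 2 \ep)_{+}$. Then
$s + t \in \ov{d B}$, so $(s + t)^* (s + t) \precsim d$. Moreover,
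\[
\| (s + t)^* (s + t) - (x + y) \|
 \leq 4 \ep + 2 \ep \| x \|^{1/2} \| y \|^{1/2}.
\]
Since $\ep$ is arbitrary, $x + y \precsim d$.

Any $c \in L (d)_{+}$ is in the ideal generated by countably many elements
of~$S (d)$. A convergent sum of positive multiples of these is an element
$z \in S (d)$ with $c \in \Id (z)$. Since $z \in A_{+}$, it is properly
infinite. So $c \oplus c \precsim z \oplus z \precsim z \precsim d$ by~(F4).

\emph{Step 2: $\Id (d) / L (d)$ is strongly purely infinite.}
By Zorn's Lemma and permanence under direct limits, there is an ideal $J$
which is maximal among those for which $L (d) \subset J \subset \Id (d)$ and
$J / L (d)$ is strongly purely infinite. Suppose $J \neq \Id (d)$. By
Corollary~\ref{C:Ext}, the algebra $\Id (d) / J$ has no nonzero strongly
purely infinite ideal. So Lemma~\ref{L:Step} gives $s \in B$ with
$s^* d s \in A \setminus J$. But then $s^* d s \in S (d) \subset J$, a
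contradiction.

\emph{Step 3: $L (d) = \Id (A \cap \Id (d))$.}
Set $I = A \cap L (d)$. Since $L (d)$ is generated by a subset of~$A$, we have
$L (d) = C^* (G, I, \af)$. We must show that $A \cap \Id (d) = I$. If not,
choose a positive element $a \in A \cap \Id (d)$ with $\| a + I \| = 1$. By
Step~2 and~(F4), there is $r \in B$ such that the image of $r^* d r - a$ in
$B / L (d)$ has norm less than~$\frac{1}{2}$. So there is a positive
contraction $e \in I$ with
$\| (1 - e) (r^* d r - a) (1 - e) \| < \frac{1}{2}$. By~(F1),
\[
\big( (1 - e) a (1 - e) - \tfrac{1}{2} \big)_{+} \in S (d) \subset I.
\]
This is impossible, because the image of this element in $A / I$ has
norm~$\frac{1}{2}$.

\emph{Step 4: $B$ is purely infinite.}
Let $d \in B_{+}$ and let $\ep > 0$. By Step~2, we can apply
Lemma~\ref{L:Split} with $L = L (d)$, getting $d_0$, $d_1$, and~$d_2$. For
$j = 1, 2$, there are $r_j \in B$ and a selfadjoint element $l_j \in L (d)$
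such that $\| (d - \ep)_{+} - r_j^* d_j r_j - l_j \| < \ep$. Set
$c = | l_1 | + | l_2 |$. Then $(d - \ep)_{+} - \ep \leq r_j^* d_j r_j + c$.
Multiplying on both sides by $(d - 2 \ep)_{+}$, we see that
$(d - 2 \ep)_{+} \precsim d_j \oplus c$.

Since $\Id (d_0) = \Id (d)$, Step~3 gives $L (d_0) = L (d)$. So
$c \oplus c \precsim d_0$ by Step~1. Therefore
\[
(d - 2 \ep)_{+} \oplus (d - 2 \ep)_{+}
 \precsim d_1 \oplus d_2 \oplus d_0
 \sim d_0 + d_1 + d_2
 \precsim d.
\]
Since $\ep$ is arbitrary, $d$ is properly infinite.

Lemma~\ref{L:DecSub} and Steps 2, 3, and~4 verify the hypotheses of
Proposition~\ref{P:Crit}. So $B$ is strongly purely infinite.
\end{proof}

Theorem~1.1 of the preprint~\cite{OA} states the following. If every positive
element of a C*-algebra $A$ is properly infinite, then for all
$a, b \in A_{+}$, $z \in A$, and $\ep > 0$ there are $r_1, r_2 \in A$ which
satisfy the inequalities in Definition~\ref{D:SPI}. With this result, we can
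answer the question on pure infiniteness in~\cite{PP1}.

\begin{cor}\label{C:PI}
Let $A$ be a purely infinite C*-algebra. Then $C^* (G, A, \af)$ and $A^{\af}$
are purely infinite for every action $\af$ of a finite group $G$ on~$A$.
\end{cor}

\begin{proof}
By Theorem~1.1 of~\cite{OA}, the algebra $A$ is strongly purely infinite.
Apply Theorem~\ref{T:SPI}.
\end{proof}

By taking direct limits, the statements about crossed products in
Theorem~\ref{T:SPI} and Corollary~\ref{C:PI} extend to locally finite
discrete groups. In contrast to Section~\ref{S:TDZ}, we have only a partial
converse.

\begin{cor}\label{C:Solv}
Let a finite solvable group $G$ act on a separable C*-algebra $A$ by~$\af$.
If one of $A$, $C^* (G, A, \af)$, and $A^{\af}$ is strongly purely infinite,
then all three are.
\end{cor}

\begin{proof}
It remains only to pass from $A^{\af}$ to~$A$. If $N \subset G$ is normal,
then $A^{\af}$ is the fixed point algebra of $G / N$ acting on the fixed point
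algebra of~$N$. So we may assume that $G$ is abelian. For abelian $G$ and
separable~$A$, Corollary~3.3 of~\cite{PP4} says that strong pure infiniteness
passes from $A^{\af}$ to $C^* (G, A, \af)$. Now apply Theorem~\ref{T:SPI} to
the dual action, and use Takai duality.
\end{proof}

\begin{qst}
Does Theorem~\ref{T:Index} hold for strong pure infiniteness? In particular,
is Corollary~\ref{C:Solv} true without solvability?
\end{qst}

\section{The ideal and projection properties}\label{S:IP}

Example~2.7 of~\cite{PP1} shows that these two properties need not pass to
fixed point algebras. For crossed products, they are preserved when the action
is strongly pointwise outer (Corollary~2.6 of~\cite{PP1}), and the general
case was left open there. We show that it fails, even for AF~algebras. The
obstruction is the exponential map in K-theory, as in that example and in the
example on real rank zero in~\cite{PP3}.

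\begin{exa}\label{E:IP}
We construct an action $\af$ of $\Z_2$ on a unital AF~algebra $A$ such that
$C^* (\Z_2, A, \af)$ does not have the ideal property. Since AF~algebras have
the projection property, which implies the ideal property, neither property
is preserved by crossed products.

Let $D$ be the $2^{\infty}$~UHF algebra. Blackadar~\cite{Bl} constructed an
action $\gm$ of $\Z_2$ on $D$ with $K_1 (D^{\gm}) \neq 0$. This action is
outer, since otherwise $D^{\gm}$ would be a direct sum of corners of~$D$. So
$C^* (\Z_2, D, \gm)$ is simple by Theorem~\ref{T:Rieffel}. Set
$I = K \otimes D$ and $P = K \otimes D^{\gm}$, and let $\af$ be the action on
$M (I)$ induced by $\id_K \otimes \gm$. Then $M (P)$ is a unital subalgebra of
$M (I)$ on which $\af$ is trivial.

Since $K_* (M (P)) = 0$, the exponential map $K_0 (M (P) / P) \to K_1 (P)$ is
an isomorphism. The identity of $M (P) / P$ is properly infinite, so every
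projection in a matrix algebra over $M (P) / P$ is equivalent to one in
$M (P) / P$. Hence some projection in $M (P) / P$ has nonzero class. Lift it
to a selfadjoint element $h \in M (P)$. Then $h^2 - h \in P$, and the class of
$\exp (2 \pi i h)$ in $K_1 (P)$ is nonzero. Define
\[
A = I + \C h + \C 1 \subset M (I).
\]
This is an invariant unital subalgebra. It is an extension of a finite
dimensional algebra by an AF~algebra, so it is AF by~\cite{Br}.

Set $B = C^* (\Z_2, A, \af)$ and $J_0 = C^* (\Z_2, I, \af)$. Let $u \in B$ be
the unitary corresponding to the generator of~$\Z_2$, and set
$p = \frac{1}{2} (1 + u)$. This projection commutes with $h$ and with~$P$. The
action on $A / I$ is trivial, so $B / J_0 \cong (A / I) \otimes C^* (\Z_2)$.
The image $q$ of $h p$ in this algebra is a projection, and $\C q$ is an
ideal.

The map $x \mapsto x p$ is an isomorphism from $P$ to the corner $p J_0 p$,
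which is full because $J_0$ is simple. So it induces an isomorphism
$K_1 (P) \to K_1 (J_0)$. Therefore
\[
\exp (2 \pi i h p) = \exp (2 \pi i h) p + 1 - p
\]
has nonzero class in $K_1 (J_0)$. It follows that $q \neq 0$, and that $q$
does not lift to a projection in~$B$. Thus the inverse image of $\C q$ is an
ideal of $B$ which is strictly larger than~$J_0$, but all of whose projections
lie in~$J_0$. So $B$ does not have the ideal property.
\end{exa}

\end{document}
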